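\documentclass{amsart}

\usepackage{amssymb}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Te}{T_{\circ}}
\newcommand{\Tb}{T_{\bullet}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{ex}{Example}

\title{Hall polynomials from a ratio of row operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formulae of Wheeler and Zinn-Justin that express Hall polynomials and generalized inverse Kostka polynomials as divided differences of lattice partition functions. The divided differences pick out Taylor coefficients of a ratio of two row operators, and these coefficients obey the raising-operator recursion for Hall--Littlewood functions. Expanding the ratio as a geometric series gives the associated puzzle rules, with a small correction to the definition of a puzzle.
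\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The Hall polynomials $f^{\lambda}_{\mu\nu}(t)$ and the generalized inverse Kostka polynomials $\bar K^{\lambda}_{\mu\nu}(t)$ are defined by
\begin{align*}
P_{\mu}P_{\nu}=\sum_{\lambda}f^{\lambda}_{\mu\nu}(t)P_{\lambda},
\qquad
s_{\mu}P_{\nu}=\sum_{\lambda}\bar K^{\lambda}_{\mu\nu}(t)s_{\lambda},
\end{align*}
where $P_\lambda$ and $s_\lambda$ are the Hall--Littlewood and Schur functions \cite{mac}. At $t=0$ both become Littlewood--Richardson coefficients, which count the puzzles of Knutson, Tao and Woodward \cite{ktw}. Wheeler and Zinn-Justin \cite{wzj} showed that both families are obtained by applying divided differences to the partition function of a rank-two integrable model, and derived signed puzzle rules from this. Different rules for Hall polynomials and their spin analogues, in terms of honeycombs, were later proved in \cite{zj} and \cite{gwz}. We know of no second proof of the formulae of \cite{wzj}.

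\subsection{Description of the paper}

Our main purpose is to give a simpler proof of the formula for Hall polynomials \cite[Theorem 1]{wzj}, which is Theorem \ref{thm-hall} below. The original proof reorders the row operators by the algebraic Bethe Ansatz, which produces an $n$-fold sum. It rewrites this sum as an $n$-fold contour integral of a skew Hall--Littlewood polynomial, applies the divided differences to the integrand, and compares a limit of the result with a constant term identity. We replace these steps by a one-variable computation and an induction on $n$. The only results we quote are the Pieri rule and the raising-operator formula from \cite{mac}. The two exchange relations that we use follow from an intertwining equation stated in \cite{wzj}, and we prove them directly in Appendix \ref{app}.

The puzzle rule \cite[Theorem 2]{wzj}, whose proof is sketched there, then takes a few lines (Theorem \ref{thm-puzzle}). Its wording needs a correction when $\nu$ has a part larger than $2$; see Remark \ref{rmk-corr}. The same argument proves the two formulae for $\bar K^{\lambda}_{\mu\nu}(t)$ \cite[Theorems 3 and 4]{wzj}, which form our Theorem \ref{thm-kost}.

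\subsection{General approach}

The partition function is a matrix element of a product of blocks $C(x_1)\cdots C(x_d)A(x_{d+1})$, one for each part $d$ of $\nu$. Here $A$ and $C$ are row operators and $C(0)=1$. We study the ratio
\begin{align*}
E(x)=C(x)^{-1}A(x)=\sum_{d\geq0}E_d\,x^d
\end{align*}
and make three observations. {\bf 1.} The divided differences turn a block into $E_d$. {\bf 2.} Products of the $E_d$ are built from the coefficients of $A$ by the same recursion that builds the Hall--Littlewood functions $Q_\alpha$ from the one-row functions $q_r$. {\bf 3.} The puzzles are the terms in the expansion $C^{-1}=\sum_{l}(1-C)^l$.

The ingredients have a history. The models, and the frozen action of $C$ on the boundary state, are taken from \cite{wzj}; the bosonic $L$-matrix also appears in \cite{cdgw}. The link between $t$-bosons and the Pieri rule is due to Tsilevich \cite{tsi}. Ratios such as $E(x)$ are the Gauss coordinates of Ding and Frenkel \cite{df}, and their relation to Bethe vectors is developed in \cite{ekp}. The recursion in observation {\bf 2} is that of Jing's vertex operators \cite{jing}, which have been related to transfer matrices of rank-one models in \cite{dp,korff}. What appears to be new is that the divided differences of \cite{wzj} compute a Gauss coordinate, and the proof which results from this.

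\subsection{Notation and conventions}

We work over $\mathbb{Q}(t)$. As in \cite{wzj}, a partition may have parts equal to zero, and these count towards its length. We write $m_j(\kappa)$ for the number of parts of $\kappa$ equal to $j$, $\kappa'$ for the conjugate partition, and
\begin{align*}
b_{\kappa}(t)=\prod_{j\geq1}\prod_{i=1}^{m_j(\kappa)}(1-t^i),
\qquad
B_{\kappa}(t)=\prod_{j\geq0}\prod_{i=1}^{m_j(\kappa)}(1-t^i).
\end{align*}
The complement by $M$ of $\kappa=(\kappa_1,\dots,\kappa_m)$ is $\bar\kappa=(M-\kappa_m,\dots,M-\kappa_1)$. For $\nu=(\nu_1,\dots,\nu_n)$ we put
\begin{align*}
k(\nu)=\{k_1,\dots,k_n\},\qquad k_i=i+\nu_n+\nu_{n-1}+\cdots+\nu_{n-i+1}.
\end{align*}
The divided differences are $\Delta_i=(x_i-x_{i+1})^{-1}(\sigma_i-1)$, where $\sigma_i$ exchanges $x_i$ and $x_{i+1}$. We abbreviate by $\Delta_{\nu}$ the product of the $\Delta_j$ over all $j\in\{1,\dots,n+|\nu|\}\setminus k(\nu)$, with $j$ increasing from left to right.

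\section{Hall--Littlewood polynomials and a rank-two model of bosons}

\subsection{Two facts about Hall--Littlewood functions}

Define symmetric functions $q_r$ and scalars $c_r$ by
\begin{align*}
q(z)=\sum_{r\geq0}q_rz^r=\prod_i\frac{1-tzy_i}{1-zy_i},
\qquad
\sum_{r\geq0}c_rz^r=\frac{1-z}{1-tz},
\end{align*}
with $q_r=0$ for $r<0$. Thus $c_0=1$ and $c_r=t^r-t^{r-1}$ for $r\geq1$. The Pieri rule \cite[III, (5.7)--(5.8)]{mac} states that
\begin{align}
\label{pieri}
q_rP_{\kappa}=\sum_{\rho}\varphi_{\rho/\kappa}P_{\rho},
\qquad
\varphi_{\rho/\kappa}=\prod_{j\geq1:\ \theta_j=1,\ \theta_{j+1}=0}(1-t^{m_j(\rho)}),
\qquad
\theta_j=\rho'_j-\kappa'_j,
\end{align}
where $\rho/\kappa$ runs over the horizontal strips with $r$ boxes.

For $\alpha\in\mathbb{Z}^n$, let $Q_{\alpha}$ be the coefficient of $z_1^{\alpha_1}\cdots z_n^{\alpha_n}$ in $\prod_iq(z_i)\prod_{i<j}\sum_{r\geq0}c_r(z_j/z_i)^r$. The raising-operator formula \cite[III, (2.15)]{mac} states that $Q_\alpha=b_\alpha(t)P_\alpha$ when $\alpha$ is a partition. Separating the factors which contain $z_1$ gives the recursion
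\begin{align}
\label{Q-rec}
Q_{\alpha}=\sum_{r_2,\dots,r_n\geq0}c_{r_2}\cdots c_{r_n}\,q_{\alpha_1+|r|}\,Q_{(\alpha_2-r_2,\dots,\alpha_n-r_n)},
\qquad Q_{\varnothing}=1,
\end{align}
where $|r|=r_2+\cdots+r_n$. The sum is finite, since $Q_\alpha$ is homogeneous of degree $\sum_i\alpha_i$.

\subsection{The model}

A $t$-boson acts on the span of $\ket{0},\ket{1},\dots$ by
\begin{align*}
\phi^{\dagger}\ket{a}=(1-t^{a+1})\ket{a+1},\qquad
\phi\ket{a}=\ket{a-1},\qquad \phi\ket{0}=0,\qquad N\ket{a}=a\ket{a}.
\end{align*}
Fix $m$ and $M$, and put $p=M$. Each of the sites $0,\dots,p$ carries two commuting $t$-bosons: a green one, written $\gamma,\gamma^\dagger,N$, and a black one, written $\beta,\beta^\dagger$. The $L$-matrix of \cite{wzj} is
\begin{align*}
L(x)=
\begin{pmatrix}x&x\beta^\dagger&x\gamma^\dagger\\ t^N\beta&t^N&0\\ \gamma&\gamma\beta^\dagger&1\end{pmatrix}
=XGH,
\end{align*}
where
\begin{align}
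\label{GH}
X=\begin{pmatrix}x&0&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
G=\begin{pmatrix}1&0&\gamma^\dagger\\0&t^N&0\\ \gamma&0&1\end{pmatrix},\qquad
H=\begin{pmatrix}1&\beta^\dagger&0\\ \beta&1&0\\0&0&1\end{pmatrix}.
\end{align}
Subscripts will indicate sites. Let $\Te(x)$ and $\Tb(x)$ be the $(1,1)$ and $(2,1)$ entries of $L_0(x)\cdots L_p(x)$.

Call a partition $\kappa$ \emph{admissible} if it fits in a rectangle with $m$ rows and $M$ columns, and pad it with zeros to length $m$. The state $\ket{\kappa;d}$ has $m_j(\kappa)$ green particles at site $j$, has $d$ black particles at site $p$, and has no other particles. Bras denote the dual basis. (In \cite{wzj} the monodromy matrix is written as an infinite product but evaluated on these $p+1$ sites, and the reverse partition state of $\lambda$ is our state for $\bar\lambda$.)

\subsection{Row operators}
\label{sec-row}

The black boson at site $p$ enters $\Te$ and $\Tb$ only through the column $H_p(1,0,0)^{\mathsf T}=(1,\beta_p,0)^{\mathsf T}$. It serves only as a reservoir, so we delete it and replace $\beta_p$ by $1$. On the remaining space, restricted to states with $m$ green particles, define $A(x)$ and $C(x)$ by
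\begin{align}
\label{AC}
\begin{pmatrix}A(x)\\ t^mC(x)\\ *\end{pmatrix}
=(G_0H_0X)\cdots(G_{p-1}H_{p-1}X)\,G_p\begin{pmatrix}1\\1\\0\end{pmatrix}.
\end{align}
Thus $\Te(x)$ becomes $xA(x)$ and $\Tb(x)$ becomes $t^mC(x)$. We write $A_d$ and $C_d$ for the coefficients of $x^d$, and $\ket{\kappa}$ for the state of an admissible $\kappa$ with no black particles.

A term of \eqref{AC} is a choice of the matrix index $1$, $2$ or $3$ on each horizontal edge of the row. We call the edge vacant, black or green accordingly. The $p$ edges between consecutive sites are \emph{internal}, and each vacant internal edge contributes a factor $x$. A coloured line transports one particle from its right end to its left end. In $C(x)$ one black line leaves through the left boundary. In particular $A$ and $C$ preserve the number of green particles.

We need three properties of these operators.

\begin{lem}
\label{lem-exch}
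We have $C(x)C(y)=C(y)C(x)$ and
\begin{align}
\label{exch}
(y-tx)\,C(y)A(x)=t(y-x)\,A(x)C(y)+(1-t)y\,C(x)A(y).
\end{align}
\end{lem}

These are standard relations of the Yang--Baxter algebra. They are proved in Appendix \ref{app}.

\begin{lem}
\label{lem-frozen}
We have $C(0)=1$, and $C(x)\ket{\kappa}=\ket{\kappa}$ for every admissible $\kappa$.
\end{lem}

\begin{proof}
Follow the black line from the left boundary. If it reaches site $p$, the row contributes $t^{N_0+\cdots+N_p}=t^m$. Otherwise it stops at a site $j<p$ and the next edge is vacant. The term then contains both $x$ and $\beta_j$, so it vanishes at $x=0$ and annihilates $\ket{\kappa}$.
\end{proof}

Let $\pi$ be the linear map from symmetric functions to bras given by $\pi(P_\kappa)=\bra{\kappa}/B_\kappa(t)$ for admissible $\kappa$, and $\pi(P_\kappa)=0$ otherwise.

\begin{lem}
\label{lem-pieri}
For every symmetric function $F$ and every integer $d$ we have $\pi(F)A_d=\pi(Fq_{p-d})$.
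\end{lem}

\begin{proof}
Take $F=P_\kappa$. If $\kappa$ is not admissible, both sides vanish, because \eqref{pieri} only adds boxes. Suppose that it is admissible. A black line in $A(x)$ has some $\beta_j^\dagger$ at its left end, which annihilates $\bra{\kappa}$, so only green lines occur.

Put $\theta_j=1$ if the edge to the left of site $j$ is green and $\theta_j=0$ otherwise, with $\theta_0=\theta_{p+1}=0$. The row changes the occupation number of site $j$ to $m_j(\kappa)+\theta_j-\theta_{j+1}$. The term vanishes unless all these numbers are non-negative. In that case they are the multiplicities of the admissible partition $\rho$ with $\rho'_j=\kappa'_j+\theta_j$. Every horizontal strip $\rho/\kappa$ with $\rho$ admissible arises exactly once.

On the normalized bras $\bra{a}/\prod_{i=1}^a(1-t^i)$, the operator $\gamma^\dagger$ lowers $a$ with coefficient $1$, and $\gamma$ raises $a$ with coefficient $1-t^{a+1}$. Hence the term equals $x^{p-|\rho/\kappa|}\varphi_{\rho/\kappa}\,\pi(P_\rho)$. Now compare with \eqref{pieri}.
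\end{proof}

\section{Hall polynomials from a ratio of row operators}
\label{sec-hall}

\subsection{The divided-difference formula}

\begin{thm}[{\cite[Theorem 1]{wzj}}]
\label{thm-hall}
Let $\lambda,\mu$ be partitions of length $m$ and $\nu$ a partition of length $n$, all with parts at most $M$. Let $\bar\lambda,\bar\mu,\bar\nu$ be their complements by $M$, and suppose that $|\bar\lambda|=|\bar\mu|+|\bar\nu|$. Then
\begin{align}
\label{PF}
\mathcal{F}^{\lambda}_{\mu\nu}(x;t)=
\bra{\bar\mu;0}\prod_{i=1}^{n+|\nu|}
\left\{\begin{array}{ll}\Te(x_i),&i\in k(\nu)\\ \Tb(x_i),&i\notin k(\nu)\end{array}\right\}
\big|\bar\lambda;|\nu|\big\rangle
\end{align}
is a homogeneous polynomial in the $x_i$ of degree $n+|\nu|$, and
\begin{align}
\label{main}
f^{\bar\lambda}_{\bar\mu\bar\nu}(t)=
t^{-(m+1)|\nu|}\,\frac{B_{\bar\lambda}(t)}{B_{\bar\mu}(t)\,b_{\bar\nu}(t)}\;
\Delta_\nu\Big(\prod_{i\in k(\nu)}x_i^{-1}\Big)\mathcal{F}^{\lambda}_{\mu\nu}(x;t).
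\end{align}
\end{thm}

\begin{ex}
Let $M=1$ and $\lambda=\mu=\nu=(1)$, so that $k(\nu)=\{2\}$. The black particle either crosses the $\Tb$ row in one step, or first moves to site $0$ in the $\Te$ row. This gives $\mathcal{F}^{\lambda}_{\mu\nu}=tx_2\big(x_2+(1-t)x_1\big)$. Then $\Delta_1x_2^{-1}\mathcal{F}^{\lambda}_{\mu\nu}=t^2$, and \eqref{main} returns $f^{0}_{00}(t)=1$.
\end{ex}

We prove the theorem in four steps.

\subsubsection{Degree}
\label{sec-deg}

The black sites $0,\dots,p-1$ are empty in both boundary states, and $|\nu|$ black particles leave on the left. So every term contributing to \eqref{PF} contains $\beta_p$ exactly $|\nu|$ times, and the reservoir contributes the factor $1$. Therefore
\begin{align}
\label{Z}
\mathcal{F}^{\lambda}_{\mu\nu}=t^{m|\nu|}\Big(\prod_{i\in k(\nu)}x_i\Big)Z,
\qquad
Z=\bra{\bar\mu}\prod_{i=1}^{n+|\nu|}
\left\{\begin{array}{ll}A(x_i),&i\in k(\nu)\\ C(x_i),&i\notin k(\nu)\end{array}\right\}
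\ket{\bar\lambda}.
\end{align}
There are $p(n+|\nu|)$ internal edges. The black particles travel along $p|\nu|$ of them, and the green particles along $|\bar\lambda|-|\bar\mu|=|\bar\nu|=pn-|\nu|$. This leaves $|\nu|$ vacant edges, so $Z$ is homogeneous of degree $|\nu|$. The first claim follows. Since $\Delta_\nu$ lowers degrees by $|\nu|$, the polynomial $\Delta_\nu Z$ is a constant, and we may compute it at $x=0$.

\subsubsection{Divided differences}

As $C(0)=1$, we can form the power series $E(x)=C(x)^{-1}A(x)=\sum_{d\geq0}E_dx^d$.

\begin{lem}
\label{lem-dd}
For all $d\geq0$,
\begin{align*}
\Delta_1\cdots\Delta_d\;C(x_1)\cdots C(x_d)A(x_{d+1})\Big|_{x=0}=E_d.
\end{align*}
\end{lem}

\begin{proof}
For any operator-valued power series $Y$, the definition of $\Delta_i$ and $C(0)=1$ give
\begin{align*}
\Delta_i\;C(x_i)\,C(x_{i+1})Y(x_{i+1})\Big|_{x_{i+1}=0}=C(x_i)\,\frac{Y(x_i)-Y(0)}{x_i}.
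\end{align*}
Write $A=CE$ and apply this for $i=d,d-1,\dots,1$. At each step we may set $x_{i+1}=0$, since the remaining divided differences do not involve it. The result is $C(x_1)\sum_{j\geq0}E_{d+j}x_1^j$, which equals $E_d$ at $x_1=0$.
\end{proof}

The product in $Z$ consists of $n$ such blocks in disjoint sets of variables, with $d=\nu_n,\dots,\nu_1$ from left to right. The operator $\Delta_\nu$ factorizes in the same way. Hence
\begin{align}
\label{ZE}
\Delta_\nu Z=\bra{\bar\mu}E_{\nu_n}\cdots E_{\nu_1}\ket{\bar\lambda}.
\end{align}

\subsubsection{Raising operators}

\begin{prop}
\label{prop-key}
For every symmetric function $F$, every admissible $\kappa$ and all $d_1,\dots,d_n\geq0$,
\begin{align*}
\pi(F)\,E_{d_1}\cdots E_{d_n}\ket{\kappa}=t^{d_1+\cdots+d_n}\,\pi\big(FQ_{(p-d_1,\dots,p-d_n)}\big)\ket{\kappa}.
\end{align*}
\end{prop}

\begin{proof}
We use \eqref{exch} twice. First, at $y=tx$ it reads $C(x)A(tx)=A(x)C(tx)$, that is,
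\begin{align}
\label{flip}
E(x)=A(tx)\,C(tx)^{-1}.
\end{align}
Second, multiply it on the left by $C(x)^{-1}C(y)^{-1}$. Since $C(x)$ and $C(y)$ commute, we obtain
\begin{align*}
C(y)^{-1}E(x)C(y)=E(x)+(1-t^{-1})\,y\,\frac{E(x)-E(y)}{x-y}.
\end{align*}
The coefficient of $x^d$ on the right is $E_d+(1-t^{-1})\sum_{r\geq1}y^rE_{d+r}$. Writing $y=tx$ in this coefficient identity gives
\begin{align}
\label{conj}
C(tx)^{-1}E_d=\Big(\sum_{r\geq0}c_rx^rE_{d+r}\Big)C(tx)^{-1},\qquad d\geq0.
\end{align}

Now apply \eqref{flip} to $E_{d_2}\cdots E_{d_n}\ket{\kappa}$. Move $C(tx)^{-1}$ to the right by \eqref{conj}; it then disappears by Lemma \ref{lem-frozen}. The coefficient of $x^{d_1}$ is
\begin{align*}
E_{d_1}\cdots E_{d_n}\ket{\kappa}=
\sum_{r_2,\dots,r_n\geq0}c_{r_2}\cdots c_{r_n}\,t^{d_1-|r|}A_{d_1-|r|}\,E_{d_2+r_2}\cdots E_{d_n+r_n}\ket{\kappa}.
\end{align*}
Pair this with $\pi(F)$. Lemma \ref{lem-pieri} replaces $\pi(F)A_{d_1-|r|}$ by $\pi(Fq_{p-d_1+|r|})$. By induction on $n$, the case $n=0$ being trivial, the result is
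\begin{align*}
t^{d_1+\cdots+d_n}\sum_{r_2,\dots,r_n\geq0}c_{r_2}\cdots c_{r_n}\,
\pi\big(F\,q_{p-d_1+|r|}\,Q_{(p-d_2-r_2,\dots,p-d_n-r_n)}\big)\ket{\kappa}.
\end{align*}
The recursion \eqref{Q-rec} completes the proof.
\end{proof}

\subsubsection{Conclusion}

We have $(p-\nu_n,\dots,p-\nu_1)=\bar\nu$ and $\bra{\bar\mu}=B_{\bar\mu}(t)\,\pi(P_{\bar\mu})$. So \eqref{ZE} and Proposition \ref{prop-key} give
\begin{align*}
\Delta_\nu Z=t^{|\nu|}B_{\bar\mu}(t)\,\pi(P_{\bar\mu}Q_{\bar\nu})\ket{\bar\lambda}
=t^{|\nu|}\,\frac{B_{\bar\mu}(t)\,b_{\bar\nu}(t)}{B_{\bar\lambda}(t)}\,f^{\bar\lambda}_{\bar\mu\bar\nu}(t).
\end{align*}
Together with \eqref{Z}, this is \eqref{main}. \qed

\subsection{Combinatorial interpretation of equation \eqref{main}}

A \emph{configuration} $P$ is a term in the expansion of \eqref{PF}, that is, a colouring of the horizontal edges in all rows. Its weight $W(P)$ is the value of that term when all $x_i=1$. A creation operator which raises an occupation number to $a$ contributes $1-t^a$, and a black line passing $a$ green particles contributes $t^a$. Draw $G_j$ and $H_j$ as a light and a dark tile, and each coloured line as a dipole. The configurations then become the dipole tilings of \cite{wzj}, with the same weights; the occupation numbers are called cumulative charges there.

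\begin{defn}
\label{def-puzzle}
In the block belonging to a part $d$ of $\nu$, number the rows $0,1,\dots,d$, starting from the $\Te$ row and moving towards the bra. Let $r_i$ be the number of vacant internal edges in row $i$. A configuration is a \emph{$\nu$-puzzle} if in every block $r_0+\cdots+r_d=d$ and
\begin{align}
\label{cond}
r_1,\dots,r_l>0,\qquad r_{l+1}=\cdots=r_d=0
\end{align}
for some $0\leq l\leq d$. Its \emph{length} $\ell(P)$ is the sum of the numbers $l$ over all blocks.
\end{defn}

\begin{thm}
\label{thm-puzzle}
Under the hypotheses of Theorem \ref{thm-hall},
\begin{align*}
f^{\bar\lambda}_{\bar\mu\bar\nu}(t)=
t^{-(m+1)|\nu|}\,\frac{B_{\bar\lambda}(t)}{B_{\bar\mu}(t)\,b_{\bar\nu}(t)}
\sum_{\nu\text{-puzzles }P}(-1)^{\ell(P)}W(P).
\end{align*}
\end{thm}

\begin{proof}
Expand $C(x)^{-1}=\sum_{l\geq0}(1-C(x))^l$ and insert factors $C_0=1$ to get
\begin{align*}
E_d=\sum_{l=0}^{d}(-1)^l
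\sum_{\substack{r_0\geq0,\ r_1,\dots,r_l>0\\ r_0+\cdots+r_l=d}}
C_0^{\,d-l}\,C_{r_l}\cdots C_{r_1}A_{r_0}.
\end{align*}
The operators $A_r$ and $t^mC_r$ are the sums over all rows of their type with $r$ vacant internal edges. By \eqref{ZE}, the signed sum over puzzles is therefore $t^{m|\nu|}\Delta_\nu Z$. Now apply \eqref{Z} and \eqref{main}.
\end{proof}

\begin{rmk}
\label{rmk-corr}
Definition \ref{def-puzzle} differs in two respects from Definition 3 in the arXiv text of \cite{wzj}; we have not compared the journal version. First, row $0$ must not be counted in the length. The worked examples of \cite{wzj} already follow this convention. Second, that definition asks for $(r_1,\dots,r_d)$ to be weakly decreasing in place of \eqref{cond}. The two conditions agree when $d\leq2$, which covers those examples, but in general \eqref{cond} is needed.

To see this, take $M=3$ and $\lambda=\mu=\nu=(3)$. The green particle stays at site $0$. There is one puzzle for each set $S\subseteq\{0,1,2\}$ of sites at which a black particle stops. It has length $|S|$ and weight $t^3(1-t)^{|S|}$. The signed sum is $t^6$, which gives $f^0_{00}(t)=1$ as it should. The puzzle with $S=\{0,1\}$ has $(r_1,r_2,r_3)=(1,2,0)$, and omitting it would give $1-t^{-3}(1-t)^2$.
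\end{rmk}

\section{Inverse Kostka polynomials from a fermion-boson model}

\subsection{The model}

Replace the green bosons by red fermions, which have occupation numbers $N\in\{0,1\}$ and operators
\begin{align*}
\psi^\dagger\ket{0}=(1-t)\ket{1},\qquad \psi\ket{1}=\ket{0},\qquad \psi^\dagger\ket{1}=\psi\ket{0}=0.
\end{align*}
Operators at different sites still commute. With $X$ and $H$ as in \eqref{GH}, the second $L$-matrix of \cite{wzj} is
\begin{align*}
L(x)=GHX,\qquad
G=\begin{pmatrix}1&0&\psi^\dagger\\0&t^N&0\\ \psi&0&(-t)^N\end{pmatrix}.
\end{align*}
We now take $p=m+M-1$, and encode an admissible $\kappa$ by red particles at the sites $\kappa_i+m-i$. The operators $\Te,\Tb$, the configurations and the $\nu$-puzzles are defined as before. In the weight of a configuration, a red line passing a red particle contributes $-t$.

\subsection{Divided differences and puzzles}

\begin{thm}[{\cite[Theorems 3 and 4]{wzj}, with puzzles as in Definition \ref{def-puzzle}}]
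\label{thm-kost}
Let $\lambda,\mu$ be partitions of length $m$ with parts at most $M$, and let $\bar\lambda,\bar\mu$ be their complements by $M$. Let $\nu$ be a partition of length $n$ with parts at most $m+M-1$, and let $\bar\nu$ be its complement by $m+M-1$. Suppose that $|\bar\lambda|=|\bar\mu|+|\bar\nu|$, and let $\mathcal{K}^{\lambda}_{\mu\nu}(x;t)$ be the right side of \eqref{PF} in the present model. Then $\mathcal{K}^{\lambda}_{\mu\nu}$ is homogeneous of degree $n+2|\nu|$, and
\begin{align*}
\bar K^{\bar\lambda}_{\bar\mu\bar\nu}(t)
=\frac{t^{-(m+1)|\nu|}}{b_{\bar\nu}(t)}\;\Delta_\nu\Big(\prod_{i=1}^{n+|\nu|}x_i^{-1}\Big)\mathcal{K}^{\lambda}_{\mu\nu}(x;t)
=\frac{t^{-(m+1)|\nu|}}{b_{\bar\nu}(t)}\sum_{\nu\text{-puzzles }P}(-1)^{\ell(P)}W(P).
\end{align*}
\end{thm}

\begin{proof}
Define $A$ and $C$ by \eqref{AC}, with the new $G$. Now $\Te(x)$ becomes $xA(x)$ and $\Tb(x)$ becomes $xt^mC(x)$, so $\mathcal{K}^{\lambda}_{\mu\nu}=t^{m|\nu|}\big(\prod_ix_i\big)Z$. The edge count of Section \ref{sec-deg} is unchanged and gives the degree. Put $\pi(s_\kappa)=\bra{\kappa}$ for admissible $\kappa$, and $\pi(s_\kappa)=0$ otherwise. Lemma \ref{lem-exch} is proved for this model in Appendix \ref{app}. Lemma \ref{lem-frozen} holds with the same proof, and we check Lemma \ref{lem-pieri} below. Equation \eqref{ZE} and Proposition \ref{prop-key} use only these lemmas, so
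\begin{align*}
\Delta_\nu Z=t^{|\nu|}\,\pi(s_{\bar\mu}Q_{\bar\nu})\ket{\bar\lambda}=t^{|\nu|}\,b_{\bar\nu}(t)\,\bar K^{\bar\lambda}_{\bar\mu\bar\nu}(t).
\end{align*}
This is the first formula. The second follows as in the proof of Theorem \ref{thm-puzzle}.

It remains to prove Lemma \ref{lem-pieri}, which here is a form of the broken border strip rule \cite{ram}. Work in $m$ variables. Multiplication by the Vandermonde determinant identifies $s_\kappa$ with $y^{l_1}\wedge\cdots\wedge y^{l_m}$, where $l_1<\cdots<l_m$ are the numbers $\kappa_i+m-i$. The map $\pi$ kills every wedge containing an exponent larger than $p$. The product $q(z)s_\kappa$ is identified with $h_{l_1}\wedge\cdots\wedge h_{l_m}$, where $h_j=y^j(1-tzy)/(1-zy)$. If $l_m>p$, both sides of the lemma vanish, so assume $l_m\leq p$. With $g_j=y^j/(1-zy)$ we have
\begin{align}
\label{wedge}
h_j=y^j+(1-t)z\,g_{j+1},\qquad
g_j=y^j+z\,g_{j+1},\qquad
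g_j\wedge h_j=-tz\;y^j\wedge g_{j+1}.
\end{align}

Use these identities to expand the wedge, visiting the sites $j=0,\dots,p$ in turn. On arrival at site $j$, each term consists of powers $y^i$ with $i<j$, then possibly $g_j$, then the factors $h_{l_i}$ with $l_i\geq j$. Colour the edge to the left of site $j$ red when $g_j$ is present. The three identities \eqref{wedge} apply, respectively, to a vacant edge and an occupied site, a red edge and an empty site, and a red edge and an occupied site. In the remaining case nothing changes. The coefficients agree with the action of $G$ on bras, namely
\begin{align*}
\bra{1}\psi^\dagger=(1-t)\bra{0},\qquad \bra{0}\psi=\bra{1},\qquad \bra{a}(-t)^N=(-t)^a\bra{a},
\end{align*}
with an extra factor $z$ for each red edge. Terms which end with $g_{p+1}$ are killed by $\pi$. As before, no black lines occur in $\bra{\kappa}A(x)$. Hence $\pi(q(z)s_\kappa)=z^p\bra{\kappa}A(1/z)$, as required.
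\end{proof}

\section{Discussion}

{\bf 1.} Proposition \ref{prop-key} does not require the $d_i$ to be ordered. The same partition functions and puzzles, with their blocks in any order, therefore compute the coefficients of $P_\mu Q_\alpha$ and $s_\mu Q_\alpha$ for compositions $\alpha$.

{\bf 2.} The signs in the puzzle rules come from inverting $C(x)$. For one block, \eqref{flip} and Lemma \ref{lem-frozen} give $E_d\ket{\kappa}=t^dA_d\ket{\kappa}$, which explains why the signed sum collapses to a single Pieri coefficient. We do not know a sign-reversing involution which does the same for several blocks.

{\bf 3.} The paper \cite{wzj} also recovers the puzzles of \cite{ktw} at $t=0$, from a different partition function which involves no divided differences. We have not treated that result.

\appendix

\section{Proof of Lemma \ref{lem-exch}}
\label{app}

For operator-valued polynomials $u$ and $v$, write $uv$ for $u(x)v(y)$. Write $f\equiv g$ if $f-g$ is symmetric in $x$ and $y$. Consider the two conditions
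\begin{align*}
\mathrm{I}(u,v)&:\quad uv+vu\equiv0\quad\text{and}\quad ty\,uv+x\,vu\equiv0,\\
\mathrm{II}(u,v)&:\quad t\,uv+vu\equiv0\quad\text{and}\quad x\,uv+y\,vu\equiv0.
\end{align*}
It suffices to prove $CC\equiv0$ and $\mathrm{II}(A,C)$. Indeed, the latter says that
\begin{align*}
tA(x)C(y)+C(x)A(y)&=tA(y)C(x)+C(y)A(x),\\
xA(x)C(y)+yC(x)A(y)&=yA(y)C(x)+xC(y)A(x),
\end{align*}
and $y$ times the first equation minus $t$ times the second is \eqref{exch}.

\subsection{Bosons}

Build the column \eqref{AC} by applying its matrices one at a time, from right to left, and call the current column $(u_1,u_2,u_3)^{\mathsf T}$. The entries of each new matrix commute with the $u_i$. We show that $u_iu_i\equiv0$ throughout, and that the pairs satisfy the following conditions:
\begin{align*}
\begin{array}{l|ccc}
&(u_1,u_2)&(u_1,u_3)&(u_2,u_3)\\ \hline
\text{initially, and after }H&\mathrm{II}&\mathrm{I}&\mathrm{I}\\
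\text{after }G&\mathrm{II}&\mathrm{II}&\mathrm{I}\\
\text{after }X&\mathrm{I}&\mathrm{I}&\mathrm{I}
\end{array}
\end{align*}
The initial column $(1,1,0)^{\mathsf T}$ clearly satisfies the first line. The last matrix applied is $G_0$, so this will prove the lemma.

{\bf 1.} \emph{The matrix $X$} replaces $u_1$ by $xu_1$. The two expressions in $\mathrm{I}(xu,v)$ are $x\,uv+y\,vu$ and $xy(t\,uv+vu)$, so $\mathrm{II}(u,v)$ implies $\mathrm{I}(xu,v)$.

{\bf 2.} \emph{The pair mixed by $H$ or $G$.} This pair $(u,v)$ is $(u_1,u_2)$ for $H$ and $(u_1,u_3)$ for $G$. It satisfies $\mathrm{I}$ and is sent to $u'=u+\phi^\dagger v$, $v'=\phi u+v$, where $\phi$ is the boson concerned. We have $u'u'\equiv\phi^\dagger(uv+vu)\equiv0$ and $v'v'\equiv\phi(uv+vu)\equiv0$. From $\phi^\dagger\phi=1-t^N$ and $\phi\phi^\dagger=1-t^{N+1}$ we get
\begin{align*}
u'v'=S-t^N\,vu,\qquad v'u'=S-t^{N+1}\,uv,\qquad S=\phi\,uu+\phi^\dagger\,vv+uv+vu\equiv0.
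\end{align*}
Thus $t\,u'v'+v'u'\equiv-t^{N+1}(uv+vu)$ and $x\,u'v'+y\,v'u'\equiv-t^N(ty\,uv+x\,vu)$. This proves $\mathrm{II}(u',v')$.

{\bf 3.} \emph{The other pairs.} The matrix $H$ fixes $u_3$, and preserves $\mathrm{I}(u_1,u_3)$ and $\mathrm{I}(u_2,u_3)$ by linearity. The matrix $G$ sends $u_2$ to $t^Nu_2$, which preserves $u_2u_2\equiv0$. For $(a,b)=(t,1)$ and $(a,b)=(x,y)$, put
\begin{align*}
R=a\,u_1u_2+b\,u_2u_1,\qquad R'=a\,u_3u_2+tb\,u_2u_3.
\end{align*}
The conditions $R\equiv0$ are $\mathrm{II}(u_1,u_2)$, and the conditions $R'\equiv0$ are $\mathrm{I}(u_2,u_3)$. Since $t^N\gamma^\dagger=\gamma^\dagger t^{N+1}$ and $\gamma t^N=t^{N+1}\gamma$, the matrix $G$ sends $R$ to $(R+\gamma^\dagger R')t^N$ and $R'$ to $(\gamma R+R')t^N$. So these conditions are preserved. \qed

\subsection{Fermions}

Replace the claim $u_3u_3\equiv0$ by $(x-ty)\,u_3u_3\equiv0$, and put $D=(-t)^N$. The steps for $X$ and $H$ are unchanged. In step {\bf 3}, the matrix $G$ sends $R$ to $(R+\psi^\dagger R')t^N$ and $R'$ to $(\psi R+DR')t^N$.

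Only step {\bf 2} for $G$ needs a new computation. Here $u'=u+\psi^\dagger v$ and $v'=\psi u+Dv$. With $\epsilon=(-1)^N$ we have
\begin{align*}
\psi^\dagger\psi=D-\epsilon,\qquad \psi\psi^\dagger=D-t\epsilon,\qquad
D\psi=\psi,\qquad \psi D=-t\psi,\qquad \psi^\dagger D=\psi^\dagger,\qquad D\psi^\dagger=-t\psi^\dagger.
\end{align*}
Setting $S=\psi\,uu+D(uv+vu)\equiv0$, we find
\begin{align*}
u'u'&=uu+\psi^\dagger(uv+vu),&
u'v'&=S-\epsilon\,vu+\psi^\dagger\,vv,\\
v'v'&=\psi(vu-t\,uv)+D^2\,vv,&
v'u'&=S-t\epsilon\,uv-t\psi^\dagger\,vv.
\end{align*}
Hence $u'u'\equiv0$, and $\mathrm{II}(u',v')$ follows from
\begin{align*}
t\,u'v'+v'u'\equiv-t\epsilon(uv+vu),\qquad
x\,u'v'+y\,v'u'\equiv-\epsilon(ty\,uv+x\,vu)+\psi^\dagger(x-ty)\,vv.
\end{align*}
Finally $(x-ty)\,v'v'\equiv0$, because $(x-ty)(vu-t\,uv)=(1+t)(ty\,uv+x\,vu)-t(x+y)(uv+vu)$. \qed

\end{document}
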